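\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \textit{#2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

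\title[Variational functionals on PDE-constrained measures]{On the integral representation and homogenization of variational functionals on PDE-constrained measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study functionals with linear growth on measures satisfying a differential constraint of constant rank and arbitrary order. We show that the energy density of the Cantor part is always the recession function of the bulk density. This gives a full integral representation for all complex-elliptic potentials and for all first order constraints. We also prove stochastic homogenization under a general constant rank constraint, and under an arbitrary homogeneous constraint imposed asymptotically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In several models of continuum mechanics the unknown is a field subject to a linear differential constraint $\A\mu=0$, and the energy grows linearly in that field. The strain of a perfectly plastic body satisfies the Saint-Venant conditions, the stress in an unloaded truss is divergence free, and a dislocation density is a current without boundary. Sequences with bounded energy converge only to measures. One therefore has to determine the energy that a relaxation or a $\Gamma$-limit assigns to the singular part of an $\A$-free measure.

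For a given integrand with continuous dependence on the position, this is well understood. Arroyo-Rabasa, De Philippis and Rindler \cite{ADPR} computed the relaxation under constant rank constraints, building on \cite{FM,DPR,KK} (see also \cite{KR}). Much less is known in two situations in which the limit integrand is not given in advance.

The first is the \emph{integral representation} of an abstract local, lower semicontinuous functional. One expects a bulk term, terms carried by lower dimensional rectifiable sets, and a Cantor term governed by the recession function of the bulk density. This was proved by Bouchitt\'e and Buttazzo \cite{BB} in the absence of constraints, by Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM} for gradients, and by Caroccia, Focardi and Van Goethem \cite{CFVG} for symmetrized gradients. The proofs in \cite{BFM,CFVG} use the explicit form of the solutions with constant polar vector, and later work has pursued such rigidity results for other operators. We refer to \cite{CVG} for the trace-free symmetrized gradient and to \cite{AR} for plane wave rigidity under complex ellipticity.

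The second is \emph{homogenization}. For superlinear growth there is a general theory \cite{BFL,DFF}. For linear growth, the periodic problem was treated in \cite{MMS} for a class of first order constraints and Lipschitz integrands, and in \cite{CFVG} on $BD$. The stochastic problem was solved on $BV$ in \cite{CDSZ} and on $BD$ in \cite{DD}. To our knowledge, both the representation problem and the homogenization problem have remained open for general constraints.

We address both. Theorem~\ref{t:rep} identifies the bulk and Cantor terms for every operator of constant rank. The dimension that separates the Cantor part from the concentrated part depends on the polar vector. The concentrated part is represented as well under an algebraic condition, which holds for all complex-elliptic potentials, for all first order constraints, and for all operators in the plane. Theorem~\ref{t:hom} gives homogenization for Carath\'eodory integrands and does not need that condition. Its consequences include stochastic homogenization (Corollary~\ref{c:stoch}) and a version with no rank assumption (Corollary~\ref{c:norank}).

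In the treatment of Cantor points in \cite{CFVG}, one blows up to make the polar vector constant, and blows up again at a finer scale to simplify the profile. On thin cells aligned with the polar vector, the profile is then traded for an affine map of large slope, and the recession function appears by lamination as in \cite[Lemma~3.11]{BFM}. As in \cite{CFVG}, we blow up to make the polar vector constant. The profile, however, cannot be classified for a general operator, and traces need not exist. We mollify the blow-up instead. The difference between the blow-up and its mollification is almost an admissible variation, and we add it to a very large constant field parallel to the polar vector. This exchanges some diffuse mass, whose cost is given by the recession function, for the same amount of singular mass. If the singular mass were cheaper, repeating the exchange along thin tubes would contradict lower semicontinuity.

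The paper is organized as follows. Section~\ref{s:main} states the two theorems and Section~\ref{s:prel} collects the preliminaries. The Cantor part is analyzed in Section~\ref{s:cantor}, and Theorem~\ref{t:rep} is proved in Section~\ref{s:proof}. Section~\ref{s:appl} contains examples, the proof of Theorem~\ref{t:hom} and its corollaries. In Section~\ref{s:comments} we comment on the assumptions.

\section{Main results}\label{s:main}

\subsection{Basic notation}
Throughout, $n\ge2$, the set $\Omega\subset\R^n$ is bounded and open, and $V,W,Y$ are finite dimensional Euclidean spaces. We write $|E|=\Ln(E)$, and $\omega_d$ is the volume of the unit ball of $\R^d$. A Radon measure is decomposed as $\mu=\mu^a\Ln+\mu^s$, and $P_\mu$ is a Borel representative of $\mathrm d\mu/\mathrm d|\mu|$ with $|P_\mu|=1$. Functions, and in particular constants, are identified with absolutely continuous measures. We fix an even function $\rho\in C^\infty_c(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_\sigma=\sigma^{-n}\rho(\cdot/\sigma)$. The recession function of an integrand $f$ is
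\[
f^\infty(x,\xi):=\limsup_{t\to+\infty}\frac{f(x,t\xi)}{t}.
\]

Let $\B=\sum_{|\alpha|=\ell}B_\alpha\partial^\alpha$, from $V$ to $W$, and $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, from $W$ to $Y$, have constant coefficients and orders $\ell,k\ge1$. Their symbols are $\B(\zeta)=\sum B_\alpha\zeta^\alpha$ and $\A(\zeta)=\sum A_\alpha\zeta^\alpha$. Except in Section~\ref{ss:norank} we assume:
\begin{itemize}
\item[(A)] the symbols have constant rank on $\R^n\setminus\{0\}$, $\operatorname{im}\B(\zeta)=\ker\A(\zeta)$ for $\zeta\ne0$, and the wave cone $\bigcup_{\zeta\ne0}\ker\A(\zeta)$ spans $W$.
\end{itemize}
Given either operator with constant rank, there is another one with $\operatorname{im}\B(\zeta)=\ker\A(\zeta)$, see \cite{R}. If $\B$ is given, the spanning condition is no restriction, since $W$ can be replaced by the span of the wave cone.

\subsection{Framework and main results}
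Let $\X$ be the space of $W$-valued Radon measures on $\R^n$ of the form $\mu=\B u$, with $u$ a distribution. For an open set $A$, let $\T(A)\subset\X$ consist of the measures $\B\psi$ with $\psi$ compactly supported in $A$. These have zero integral.

We consider functionals $\F(\mu,A)\in[0,+\infty)$, defined for $\mu\in\X$ and open sets $A\subset\Omega$, with the following properties:
\begin{itemize}
\item[(H1)] $\F(\mu,A)\le\liminf_j\F(\mu_j,A)$ whenever $\mu_j\wt\mu$ as finite measures on $A$;
\item[(H2)] $\frac1C|\mu|(A)\le\F(\mu,A)\le C(|A|+|\mu|(A))$ for some constant $C\ge1$;
\item[(H3)] $\F(\mu,\cdot)$ is the restriction of a Borel measure on $\Omega$, denoted by the same symbol;
\item[(H4)] there is a nondecreasing $\Psi$ with $\Psi(0^+)=0$ such that, if $A$ and $A+h$ lie in $\Omega$,
\[
|\F(\mu(\cdot-h),A+h)-\F(\mu,A)|\le\Psi(|h|)\,(|A|+|\mu|(A)).
\]
\end{itemize}
By (H1), $\F$ is local: $\F(\mu,A)=\F(\nu,A)$ if $\mu=\nu$ on $A$. By outer regularity, (H2) holds on Borel sets. For a ball $B\subset\Omega$ we define the cell problem
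\[
\mm(\mu,B):=\inf\{\F(\mu+\beta,B):\ \beta\in\T(B)\}.
\]

For $P\in W\setminus\{0\}$ set
\[
Z_P:=\{\zeta\in\R^n:\ \A(\zeta)P=0\},\qquad
\delta(P):=n-\max\{\dim Z:\ Z\subset Z_P\text{ a linear subspace}\}.
\]
Thus $\delta(P)$ is the least $d$ such that $P\Hd^d\res T$ is $\A$-free for some $d$-plane $T$. The function $\delta$ is lower semicontinuous. For $\mu\in\X$ and $0\le d\le n-1$ let
\[
J^d_\mu:=\Big\{x\in\Omega:\ \delta(P_\mu(x))=d,\ \ \limsup_{r\to0}\frac{|\mu|(B_r(x))}{r^d}>0\Big\},\qquad J_\mu:=\bigcup_{d=0}^{n-1}J^d_\mu .
\]
The set $J^d_\mu$ has $\sigma$-finite $\Hd^d$ measure \cite[Theorem~2.56]{AFP}. We call $\mu^c:=\mu^s\res(\Omega\setminus J_\mu)$ the \emph{Cantor part} of $\mu$. For gradients and symmetrized gradients this is the usual notion. To describe the energy on $J_\mu$ we use the condition
\begin{itemize}
\item[(R)] for every $P\neq0$, some linear subspace of dimension $\delta(P)$ meets $Z_P$ only at the origin.
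\end{itemize}

\begin{theorem}\label{t:rep}
Let $\F$ satisfy (H1)--(H4), and set $f(x,\xi):=\limsup_{r\to0}\F(\xi,B_r(x))/|B_r|$.
\begin{itemize}
\item[(i)] For all $\mu\in\X$ and all open $A\subset\Omega$,
\[
\F(\mu,A)=\int_Af(x,\mu^a)\dd x+\int_Af^\infty(x,P_\mu)\dd|\mu^c|+\F(\mu,A\cap J_\mu).
\]
\item[(ii)] Assume (R). Then each $J^d_\mu$ is countably $\Hd^d$-rectifiable, $\mu\res J^d_\mu=\theta\Hd^d\res J^d_\mu$, and
\[
\F(\mu,A\cap J_\mu)=\sum_{d=0}^{n-1}\int_{A\cap J^d_\mu}g_d\big(x,\theta(x),T_xJ^d_\mu\big)\dd\Hd^d .
\]
Here $T_xJ^d_\mu$ is the approximate tangent space and, for $d$-planes $T$ with $T^\perp\subset Z_\theta$,
\[
g_d(x,\theta,T):=\limsup_{r\to0}\frac{\mm\big(\theta\Hd^d\res(x+T),B_r(x)\big)}{\omega_dr^d}.
\]
\end{itemize}
\end{theorem}

For the second result, let $f_\e:\Omega\times W\to[0,+\infty)$, $\e>0$, be Carath\'eodory functions with
\begin{equation}\label{e:growth}
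\tfrac1C|\xi|\le f_\e(x,\xi)\le C(1+|\xi|).
\end{equation}
Cubes are open and, in this context, have edges parallel to the axes. For a cube $Q\Subset\Omega$ set
\[
\mm_\e(\xi,Q):=\inf\Big\{\int_Qf_\e(x,\xi+\B\psi)\dd x:\ \psi\in C^\infty_c(Q;V)\Big\}.
\]
We assume:
\begin{itemize}
\item[(Hom)] there is $f_{\hom}:W\to\R$ such that $\lim_{\e\to0}\mm_\e(\xi,Q)=f_{\hom}(\xi)|Q|$ for all $\xi$ and all $Q\Subset\Omega$.
\end{itemize}

\begin{theorem}\label{t:hom}
Assume \eqref{e:growth} and (Hom). Let $\mu$ be a finite $\A$-free measure on $\Omega$, and set
\[
\F_{\hom}(\mu):=\int_\Omega f_{\hom}(\mu^a)\dd x+\int_\Omega f^\infty_{\hom}(P_\mu)\dd|\mu^s|.
\]
\begin{itemize}
\item[(i)] If $\e_j\to0$, $w_j\in L^1(\Omega;W)$, $\A w_j=0$ and $w_j\wt\mu$, then $\liminf_j\int_\Omega f_{\e_j}(x,w_j)\dd x\ge\F_{\hom}(\mu)$.
\item[(ii)] There are $w_\e\in L^1(\Omega;W)$ with $\A w_\e=0$, $w_\e\wt\mu$ and $\int_\Omega f_\e(x,w_\e)\dd x\to\F_{\hom}(\mu)$.
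\end{itemize}
\end{theorem}

\section{Preliminaries}\label{s:prel}

\subsection{Some results of geometric measure theory}
Let $\mu$ and $\lambda\geq0$ be Radon measures and let $v\in L^1_{loc}$. By the Besicovitch differentiation theorem, for $|\mu^s|$-a.e.\ $x_0$ we have, with $P=P_\mu(x_0)$ and $B_r=B_r(x_0)$,
\begin{equation}\label{e:bes}
\frac{|\mu|(B_r)}{r^n}\to+\infty,\qquad
\frac{\big|\mu-P|\mu|\big|(B_r)+\int_{B_r}|v|\dd x}{|\mu|(B_r)}\to0,\qquad
\frac{\lambda(B_r)}{|\mu|(B_r)}\to\frac{\mathrm d\lambda}{\mathrm d|\mu^s|}(x_0)
\end{equation}
as $r\to0$. The same holds for cubes centered at $x_0$.

We shall use the following result, in which $\mathcal I^d$ is the integral-geometric measure. The case $d=n$ is the theorem of De Philippis and Rindler \cite{DPR}. Neither requires constant rank.

\begin{theorem}[{\cite[Theorem~1.3]{ADHR}}]\label{t:adhr}
Let $\A\mu=0$, let $1\le d\le n$, and let $E$ be a Borel set with $\mathcal I^d(E)=0$. Then, for $|\mu|$-a.e.\ $x\in E$, every $d$-dimensional subspace contains a nonzero vector of $Z_{P_\mu(x)}$.
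\end{theorem}

In particular $\delta(P_\mu)\le n-1$ holds $|\mu^s|$-a.e. The next consequence is obtained as in \cite{ADHR}.

\begin{proposition}\label{p:rect}
Assume (R) and let $\mu\in\X$. Then $J^d_\mu$ is countably $\Hd^d$-rectifiable and $\mu\res J^d_\mu=\theta\Hd^d\res J^d_\mu$, with $\theta\ne0$. For $\Hd^d$-a.e.\ $x\in J^d_\mu$, the measures $\mu_r:=r^{-d}\mu(x+r\,\cdot)$ satisfy
\begin{equation}\label{e:flat}
\mu_r\wt\mu_0:=\theta(x)\Hd^d\res T_xJ^d_\mu,\qquad|\mu_r|\wt|\mu_0|
\end{equation}
locally as $r\to0$, and $(T_xJ^d_\mu)^\perp\subset Z_{\theta(x)}$.
\end{proposition}

\begin{proof}
The set $J^0_\mu$ consists of atoms, so let $d\ge1$. By (R) and Theorem~\ref{t:adhr}, $|\mu|$ vanishes on the $\mathcal I^d$-null Borel subsets of $J^d_\mu$. These include the $\Hd^d$-null subsets and, by the Besicovitch--Federer projection theorem, the purely unrectifiable part of $J^d_\mu$. Conversely, $\Hd^d\res J^d_\mu\ll|\mu|$ by \cite[Theorem~2.56]{AFP}. This proves the first assertion. The convergence \eqref{e:flat} follows from \cite[Theorem~2.83]{AFP} and the differentiation theorem. The last assertion is the Fourier transform of $\A\mu_0=0$.
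\end{proof}

\subsection{Preliminaries on $\A$-free measures}
The Moore--Penrose inverse of a homogeneous symbol of constant rank is a matrix of homogeneous polynomials divided by a homogeneous scalar polynomial that vanishes only at the origin \cite{R}. By (A), $\mathrm{Id}=\B(\zeta)\B(\zeta)^\dagger+\A(\zeta)^\dagger\A(\zeta)$ for $\zeta\ne0$. Clearing denominators gives an identity between homogeneous polynomials,
\begin{equation}\label{e:id}
p(\zeta)\,\mathrm{Id}=\B(\zeta)q(\zeta)+q'(\zeta)\A(\zeta),
\end{equation}
where $p$ is scalar, $p(\zeta)\ne0$ for $\zeta\ne0$, and $\deg q=\deg p-\ell$.

\begin{lemma}\label{l:waves}
Let $Z\ne\{0\}$ be a subspace contained in $Z_P$, and let $h$ be a scalar Radon measure on $\R^n$ that is invariant under translations in $Z^\perp$. Then $Ph\in\X$. In particular, $\X$ contains all constants.
\end{lemma}

\begin{proof}
Since $p|_Z\not\equiv0$, the equation $p(\partial)v=h$ has a distributional solution depending only on the variable in $Z$ (see \cite[Chapter~10]{H}). By \eqref{e:id}, $\B(\zeta)q(\zeta)P=p(\zeta)P$ on $Z$. Hence $\B\big(q(\partial)(Pv)\big)=Ph$. The last assertion follows because the wave cone spans $W$.
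\end{proof}

The next lemma replaces the trace theorem. It is a local $L^1$ form of the projection argument of \cite{FM}. Related cut-off and mollification arguments are used in \cite{ADPR,KR}.

\begin{lemma}\label{l:cut}
Let $A$ be open and $\chi\in C^\infty_c(A)$. There are $C_\chi$ and $0<\sigma_\chi<\dist(\spt\chi,\partial A)$ with the following property. For every finite $\A$-free measure $\mu$ on $A$ and every $\sigma<\sigma_\chi$, there is $\psi$ supported in $\spt\chi$ such that
\[
\B\psi=\chi\,(\mu-\mu*\rho_\sigma)+R,\qquad R\in L^1,\quad\|R\|_{L^1}\le C_\chi\sqrt\sigma\,|\mu|(A).
\]
\end{lemma}

\begin{proof}
The elliptic operator $p(\partial)$ has a fundamental solution that is smooth away from the origin and whose derivatives of order less than $\deg p$ are locally integrable \cite[Theorem~7.1.20]{H}. Cutting it off, we obtain $E$ supported in $B_1$ with $p(\partial)E=\delta_0-\varphi$ and $\varphi\in C^\infty_c(B_1)$. Then $G:=q(\partial)E\in W^{\ell-1,1}$. Set $G_\tau=\tau^{\ell-n}G(\cdot/\tau)$ and $\varphi_\tau=\tau^{-n}\varphi(\cdot/\tau)$.

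Let $\nu=\mu-\mu*\rho_\sigma$ and $\tau=\sqrt\sigma<1$, with $\sigma+\tau<\dist(\spt\chi,\partial A)$. Since $\A\nu=0$, identity \eqref{e:id} gives $\B(G_\tau*\nu)=\nu-\varphi_\tau*\nu$ near $\spt\chi$. We take $\psi:=\chi\,(G_\tau*\nu)$, so that
\[
R=-\chi\,(\varphi_\tau-\varphi_\tau*\rho_\sigma)*\mu+[\B,\chi](G_\tau*\nu).
\]
We have $\|\varphi_\tau-\varphi_\tau*\rho_\sigma\|_{L^1}\le\|\nabla\varphi\|_{L^1}\,\sigma/\tau$. The commutator has order at most $\ell-1$, and $\|\nabla^iG_\tau\|_{L^1}=\tau^{\ell-i}\|\nabla^iG\|_{L^1}$ for $i\le\ell-1$. The estimate follows.
\end{proof}

\subsection{Lipschitz continuity of the functional}
Fix a basis $P_1,\dots,P_m$ of $W$ made of unit vectors $P_i=\B(\zeta_i)v_i$. Fix $c\ge1$ such that $\sum|\xi_i|\le c|\xi|$ whenever $\xi=\sum\xi_iP_i$, and set $L:=cC$. We show that a perturbation can always be paid for by concentrating it on thin layers. The same mechanism produces the infimal convolutions in \cite{BBB}.

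\begin{lemma}\label{l:lip}
Assume (H1)--(H3). Then $|\F(\mu+\nu,E)-\F(\mu,E)|\le L|\nu|(E)$ for all $\mu,\nu\in\X$ and all Borel sets $E\subset\Omega$.
\end{lemma}

\begin{proof}
By symmetry and outer regularity, it suffices to prove for open sets $A$ that
\begin{equation}\label{e:lip}
\F(\mu+\nu,A)\le\F(\mu,A)+L|\nu|(A).
\end{equation}
Let $\Lambda=\Ln+|\mu|$ and $\eta\in(0,1)$.

\step{1}{$\nu$ is constant} Let $P\in\ker\A(\zeta)$ with $\zeta\ne0$, and set $S_j=\{x:\ jx\cdot\zeta+s_j\in[0,\eta]+\Z\}$. Averaging over $s_j\in[0,1]$, we can choose $s_j$ so that $\Lambda(A\cap S_j)\le\eta\Lambda(A)$. The fields $\nu_j=\eta^{-1}P1_{S_j}$ belong to $\X$ by Lemma~\ref{l:waves}. Moreover $\nu_j\wt P$ and $|\nu_j|(A)\to|P||A|$. Locality on the open set $A\setminus S_j$ and (H2) on $A\cap S_j$ give
\[
\F(\mu+\nu_j,A)\le\F(\mu,A)+C\big(\eta\Lambda(A)+|\nu_j|(A)\big).
\]
We let $j\to\infty$, use (H1), and let $\eta\to0$. This gives $\F(\mu+P,A)\le\F(\mu,A)+C|P||A|$. Applying it successively to $\xi_1P_1,\dots,\xi_mP_m$, we get \eqref{e:lip} for constant $\nu$.

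\step{2}{$\nu=\B\psi$ with $\psi$ smooth} Consider a grid of cubes $Q$ of edge $r$. Let $y_Q$ be the center of $Q$, and let $Q'$ be the concentric open cube of edge $(1-\eta)r$. We translate the grid so that $\Lambda(A\setminus\bigcup Q')\le n\eta\Lambda(A)$. Let $\chi_Q\in C^\infty_c(Q)$ be rescaled copies of one cut-off function, equal to $1$ on $Q'$. Let $\pi_Q$ be the Taylor polynomial of $\psi$ of degree $\ell$ at $y_Q$, and set
\[
\nu_r:=\B\Big(\psi+\sum_Q\chi_Q(\pi_Q-\psi)\Big).
\]
Then $\nu_r=\nu(y_Q)$ on $Q'$, and $\nu_r\to\nu$ uniformly on $\Omega$ as $r\to0$. Step~1 on each $A\cap Q'$ and (H2) on the rest of $A$ yield
\[
\F(\mu+\nu_r,A)\le\F(\mu,A)+L|\nu_r|(A)+C\big(1+\|\nu_r\|_{L^\infty(A)}\big)n\eta\Lambda(A).
\]
We let $r\to0$ and then $\eta\to0$.

\step{3}{General $\nu$} For $A'\Subset A$, Step~2 applied to $\nu*\rho_\sigma$ and (H1) give $\F(\mu+\nu,A')\le\F(\mu,A')+L|\nu|(A)$. We conclude by letting $A'\uparrow A$.
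\end{proof}

\begin{corollary}\label{c:bulk}
Assume (H1)--(H4). The function $f$ of Theorem~\ref{t:rep} is $L$-Lipschitz in $\xi$ and satisfies $|f(x,\xi)-f(y,\xi)|\le\Psi(|x-y|)(1+|\xi|)$. For every $\mu\in\X$ there is a bounded Borel function $D_\mu\geq0$ such that
\[
\F(\mu,\cdot)=f(x,\mu^a)\Ln+D_\mu|\mu^s|.
\]
\end{corollary}

\begin{proof}
The two estimates follow from Lemma~\ref{l:lip} and (H4). For a.e.\ $x$, with $\xi=\mu^a(x)$, we have $|\mu-\xi|(B_r(x))=o(r^n)$. Hence $\F(\mu,B_r(x))=\F(\xi,B_r(x))+o(r^n)$ by Lemma~\ref{l:lip}, which identifies the absolutely continuous part. The form of the singular part follows from (H2).
\end{proof}

\subsection{On the cell problem}
The following is the basic lemma of the global method \cite[Lemma~3.5]{BFM}. We include the proof in the present setting.

\begin{lemma}\label{l:cell}
Assume (H1)--(H3), let $\mu\in\X$ and set $\Lambda=\Ln+|\mu|$. Then, for $\Lambda$-a.e.\ $x\in\Omega$,
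\[
\F(\mu,B_r(x))-\mm(\mu,B_r(x))=o\big(\Lambda(B_r(x))\big)\quad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
The left hand side is nonnegative. For $t>0$, let $E$ be the set of points at which it exceeds $t\Lambda(B_r(x))$ for arbitrarily small $r$. Competitors have compact support, so we may shrink these balls slightly. We obtain a fine cover of $E$ by closed balls $\overline B\subset\Omega$, each with some $\beta_B\in\T(B)$ such that
\[
\F(\mu+\beta_B,B)<\F(\mu,B)-t\Lambda(\overline B).
\]
Let $r>0$. By the Vitali--Besicovitch theorem there are finitely many disjoint such balls $\overline{B_i}$, of radius less than $r$, with $\sum\Lambda(\overline{B_i})\ge\Lambda^*(E)/2$, where $\Lambda^*$ is the outer measure. By locality, $\nu_r=\mu+\sum\beta_{B_i}$ satisfies $\F(\nu_r,\Omega)\le\F(\mu,\Omega)-t\Lambda^*(E)/2$. By (H2), the masses $\sum|\beta_{B_i}|(B_i)$ are bounded independently of $r$. Each $\beta_{B_i}$ has zero integral, so $\nu_r\wt\mu$ as $r\to0$. Now (H1) gives $\Lambda^*(E)=0$.
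\end{proof}

\section{Analysis of the blow-ups of the Cantor part}\label{s:cantor}

In this section we assume (H1)--(H4) and fix $\mu\in\X$. We also fix a point $x_0\in\Omega$ at which \eqref{e:bes} holds with $v=\mu^a$ and $\lambda=\F(\mu,\cdot)$. We write
\[
P=P_\mu(x_0),\qquad D=\lim_{r\to0}\frac{\F(\mu,B_r(x_0))}{|\mu|(B_r(x_0))},\qquad\gamma=f^\infty(x_0,P).
\]
By Corollary~\ref{c:bulk}, for every $\kappa>0$ there is $C_\kappa$ such that
\begin{equation}\label{e:rec}
f(x,tP+z)\le(\gamma+\kappa)t+L|z|+C_\kappa
\end{equation}
for all $t\ge0$, all $z\in W$, and all $x$ in a neighborhood of $x_0$ depending on $\kappa$.

\subsection{The upper bound}
\begin{lemma}\label{l:upper}
$D\le\gamma$.
\end{lemma}

\begin{proof}
Let $B=B_r(x_0)$, with $r$ small and $|\mu|(\partial B)=0$. We apply (H1), Corollary~\ref{c:bulk} and \eqref{e:rec} to $\mu*\rho_\sigma=(|\mu|*\rho_\sigma)P+(\mu-P|\mu|)*\rho_\sigma$. This gives
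\[
\F(\mu,B)\le\liminf_{\sigma\to0}\int_Bf(x,\mu*\rho_\sigma)\dd x\le(\gamma+\kappa)|\mu|(B)+L\big|\mu-P|\mu|\big|(B)+C_\kappa|B|.
\]
We divide by $|\mu|(B)$ and let $r\to0$, then $\kappa\to0$.
\end{proof}

\subsection{Exchanging diffuse and singular mass}
The next lemma builds a cell in which a constant field carries $N$ units of mass, and one of these units is replaced by the blow-up of $\mu$. What matters is that $N$ does not depend on the scale.

\begin{lemma}\label{l:block}
Let $\eta\in(0,1/3)$. There are $N>0$, radii $r_j\to0$, and $\beta_j\in\T(B_{r_j}(x_0))$ with the following properties. Set $a_j=|\mu|(B_{r_j}(x_0))$, and let $Q_j$ be any open cube of edge $2r_j$ centered at $x_0$, with arbitrary orientation. Then $|\beta_j|(Q_j)\le3a_j$ and
\begin{equation}\label{e:block}
\limsup_{j\to\infty}\frac1{a_j}\F\Big(\frac{Na_j}{|Q_j|}P+\beta_j,\,Q_j\Big)\le\gamma(N-1+\eta)+D+6L\eta.
\end{equation}
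\end{lemma}

\begin{proof}
\step{1}{Blow-up} Define $\vartheta\in(0,1)$ by $(1-\vartheta)^n=1-\eta$. There are radii $r_j\to0$ with
\[
|\mu|(B_{(1-\vartheta)r_j}(x_0))\ge(1-\eta)|\mu|(B_{r_j}(x_0)).
\]
Otherwise $r^{-n}|\mu|(B_r(x_0))$ would stay bounded along a geometric sequence of radii, against \eqref{e:bes}. The measures $\mu_j=a_j^{-1}\mu(x_0+r_j\,\cdot)$ are $\A$-free and satisfy
\[
|\mu_j|(B_1)=1,\qquad|\mu_j|(B_{1-\vartheta})\ge1-\eta,\qquad\big|\mu_j-P|\mu_j|\big|(B_1)\to0.
\]

\step{2}{The second scale} Fix $\chi\in C^\infty_c(B_1;[0,1])$ with $\chi=1$ on $B_{1-\vartheta/2}$. Fix $\sigma<\min\{\vartheta/2,\sigma_\chi\}$ with $C_\chi\sqrt\sigma\le\eta$. The functions $s_j=\chi\,(|\mu_j|*\rho_\sigma)$ satisfy
\[
0\le s_j\le M:=\sigma^{-n}\max\rho,\qquad1-\eta\le\int s_j\dd y\le1.
\]
Lemma~\ref{l:cut} provides $\tilde\beta_j\in\T(B_1)$ such that, for $j$ large,
\[
|\tilde\beta_j-\mu_j+s_jP|(B_1)\le\int_{B_1}(1-\chi)\dd|\mu_j|+\big|\mu_j-P|\mu_j|\big|(B_1)+\eta\le3\eta.
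\]
We return to the original variables. Write $B^j=B_{r_j}(x_0)$, $t_j=a_j/r_j^n$ and $\hat s_j=s_j((\cdot-x_0)/r_j)$. We obtain $\beta_j\in\T(B^j)$ with
\begin{equation}\label{e:close}
|\beta_j-\mu+t_j\hat s_jP|(B^j)\le3\eta a_j.
\end{equation}
In particular $|\beta_j|(B^j)\le3a_j$.

\step{3}{Energy estimate} Set $N=2^nM$, so that $Na_j/|Q_j|=Mt_j$, and let $\nu_j=Mt_jP+\beta_j$. Let $E\subset B^j$ be a Lebesgue null Borel set on which $\beta_j^s$ and $\mu^s\res B^j$ are concentrated. By Lemma~\ref{l:lip} and \eqref{e:close}, the singular part of $\F(\nu_j,\cdot)$ has total mass
\[
\F(\nu_j,E)\le\F(\mu,E)+L|\nu_j-\mu|(E)\le\F(\mu,B^j)+3L\eta a_j.
\]
Again by \eqref{e:close}, we have $\nu_j^a=t_j(M-\hat s_j)P+z_j$ with
\[
\int_{Q_j}|z_j|\dd x\le3\eta a_j+\int_{B^j}|\mu^a|\dd x=3\eta a_j+o(a_j).
\]
Moreover $M-\hat s_j\ge0$ and $\int_{Q_j}t_j(M-\hat s_j)\dd x\le(N-1+\eta)a_j$. Since $|Q_j|=o(a_j)$, estimate \eqref{e:rec} gives
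\[
\int_{Q_j}f(x,\nu^a_j)\dd x\le(\gamma+\kappa)(N-1+\eta)a_j+3L\eta a_j+o(a_j).
\]
We add the two contributions and let $j\to\infty$, then $\kappa\to0$. This proves \eqref{e:block}.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{p:lower}
Assume that $d:=\delta(P)\le n-1$ and that $r^{-d}|\mu|(B_r(x_0))\to0$ as $r\to0$. Then $D\ge\gamma$.
\end{proposition}

\begin{proof}
Let $Z\subset Z_P$ be a subspace of dimension $n-d$. We use orthonormal coordinates in which $Z=\R^{n-d}\times\{0\}$. Fix $\eta$ and take $N,r_j,a_j,\beta_j$ from Lemma~\ref{l:block}, with $Q_j$ parallel to these axes. Given $S>0$, define $p_j>0$ by
\[
p_j^{\,n-d}(2r_j)^d=\frac{Na_j}{S}.
\]
Since $a_j/r_j^d\to0$, we have $p_j\to0$. Since $a_j/r_j^n\to+\infty$, we have $p_j/r_j\to+\infty$. Consider the lattice $\Gamma_j=p_j\Z^{n-d}\times2r_j\Z^d$. For $j$ large, the cubes $Q_j+z$ with $z\in\Gamma_j$ are disjoint. Up to a null set, their union $U_j$ is an array of thin tubes invariant under translations in $Z^\perp$. By Lemma~\ref{l:waves},
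\[
\nu_j:=\frac{Na_j}{|Q_j|}P\,1_{U_j}+\sum_{z\in\Gamma_j}\beta_j(\cdot-z)\in\X .
\]
This measure is $\Gamma_j$-periodic. A period cell has volume $Na_j/S$ and infinitesimal diameter. On it, $\nu_j$ has integral $Na_jP$ and total variation at most $(N+3)a_j$. Hence $\nu_j\wt SP$ on every ball.

Let $A=B_\varrho(x_0)$, with $B_{2\varrho}(x_0)\subset\Omega$. The number of cubes $Q_j+z$ that meet $A$ is $(1+o(1))|A|S/(Na_j)$. By (H4), each of them has energy at most
\[
\F(\nu_j,Q_j)+\Psi(2\varrho)\big(|Q_j|+(N+3)a_j\big).
\]
The rest of $A$ carries no mass of $\nu_j$, so its energy is at most $C|A|$. Therefore (H1) and \eqref{e:block} give
\[
\frac{\F(SP,A)}{|A|}\le C+\frac SN\Big(\gamma(N-1+\eta)+D+6L\eta+(N+3)\Psi(2\varrho)\Big).
\]
As $\varrho\to0$, the left hand side tends to $f(x_0,SP)$. We then divide by $S$ and take the upper limit as $S\to+\infty$. Since $N$ does not depend on $S$, we find
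\[
\gamma\le\gamma+\frac1N\big(D-(1-\eta)\gamma+6L\eta\big).
\]
Thus $D\ge(1-\eta)\gamma-6L\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Proof of the integral representation result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
\step{1}{Bulk and Cantor terms} The bulk term is given by Corollary~\ref{c:bulk}. At $|\mu^c|$-a.e.\ point $x_0$, properties \eqref{e:bes} hold and $\delta(P_\mu(x_0))\le n-1$, by Theorem~\ref{t:adhr}. Since $x_0\notin J_\mu$, the density assumption of Proposition~\ref{p:lower} holds as well. Together with Lemma~\ref{l:upper}, this gives $D_\mu(x_0)=f^\infty(x_0,P_\mu(x_0))$. As $|J_\mu|=0$, assertion (i) follows.

\step{2}{Concentrated terms} Assume (R). The structure of $\mu\res J^d_\mu$ is given by Proposition~\ref{p:rect}. Fix $x\in J^d_\mu$ at which \eqref{e:bes}, \eqref{e:flat} and Lemma~\ref{l:cell} hold, and write $B_r=B_r(x)$. The measure $\bar\mu=\theta(x)\Hd^d\res(x+T_xJ^d_\mu)$ belongs to $\X$ by Lemma~\ref{l:waves}. Since $\T(B_r)$ is a vector space, Lemma~\ref{l:lip} implies
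\begin{equation}\label{e:mcont}
|\mm(\mu,B_r)-\mm(\bar\mu,B_r)|\le L\inf_{\beta\in\T(B_r)}|\mu-\bar\mu-\beta|(B_r).
\end{equation}
We rescale and apply Lemma~\ref{l:cut} to $\mu_r-\mu_0$ on the unit ball $B$ centered at the origin. For $\chi\in C^\infty_c(B;[0,1])$ and $\sigma<\sigma_\chi$, the infimum in \eqref{e:mcont}, divided by $r^d$, is at most
\[
\int_B(1-\chi)\dd(|\mu_r|+|\mu_0|)+\big\|\chi\,(\mu_r-\mu_0)*\rho_\sigma\big\|_{L^1}+C_\chi\sqrt\sigma\,(|\mu_r|+|\mu_0|)(B).
\]
By \eqref{e:flat} and $|\mu_0|(\partial B)=0$, this vanishes as $r\to0$, then $\sigma\to0$, then $\chi\uparrow1$. Hence, by Lemma~\ref{l:cell},
\[
D_\mu(x)|\theta(x)|=\lim_{r\to0}\frac{\F(\mu,B_r)}{\omega_dr^d}=\lim_{r\to0}\frac{\mm(\mu,B_r)}{\omega_dr^d}=\lim_{r\to0}\frac{\mm(\bar\mu,B_r)}{\omega_dr^d}=g_d\big(x,\theta(x),T_xJ^d_\mu\big).
\]
This proves (ii).
\end{proof}

\section{Some applications}\label{s:applications}\label{s:appl}

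\subsection{Complex-elliptic potentials, currents and stress fields}
Recall that $\B$ is \emph{complex-elliptic} if $\B(\zeta)$ is injective on $V\otimes\mathbb C$ for all $\zeta\in\mathbb C^n\setminus\{0\}$.

\begin{corollary}
Condition (R), and hence the full representation of Theorem~\ref{t:rep}, holds in each of the following cases: $\B$ is complex-elliptic; $\A$ has order one; $n=2$.
\end{corollary}

\begin{proof}
Condition (R) holds if every $Z_P$ is a finite union of subspaces, since a generic subspace of dimension $\delta(P)$ then meets each of them trivially. If $\A$ has order one, $Z_P$ is a subspace. If $n=2$, it is the common zero set of homogeneous polynomials in two variables, so it is $\{0\}$, a finite union of lines, or $\R^2$.

If $\B$ is complex-elliptic, then $([\zeta],[v])\mapsto[\B(\zeta)v]$ is a morphism from $\mathbb P(\mathbb C^n)\times\mathbb P(V\otimes\mathbb C)$ to $\mathbb P(W\otimes\mathbb C)$. It pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(\ell,1)$. It therefore contracts no curve and has finite fibers. Thus $Z_P$ is $\{0\}$ or a finite union of lines.
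\end{proof}

For a first order complex-elliptic $\B$ and $\mu=\B u$, only $d=n-1$ occurs. By \cite{AS}, $\mu\res J_\mu$ is then the jump part $\B(\nu_u)(u^+-u^-)\Hd^{n-1}\res J_u$, and we obtain the familiar sum of a bulk, a jump and a Cantor term.

For currents without boundary of dimension $1\le s\le n-1$, with coefficients in $\R^N$, the constraint has order one. Here $\delta(P)$ is the least dimension of a subspace $E$ with $P\in\R^N\otimes\bigwedge_sE$. For divergence-free matrix fields, symmetric or not, $\delta(P)=\operatorname{rank}P$. Thus, for stress fields in $\R^3$, bars and biaxially stressed membranes enter through $g_1$ and $g_2$, while the energy of a uniaxially stressed membrane is always given by $f^\infty$.

\subsection{Homogenization}
Under (Hom), constants are asymptotically optimal on every cube. The exchange of Section~\ref{s:cantor} can therefore be made in a single cube, at every singular point.

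\begin{proof}[Proof of Theorem~\ref{t:hom}]
We use the distance $\mathsf d(\mu,\nu)=\sup\int g\cdot\mathrm d(\mu-\nu)$, where the supremum is over $g\in C^1_c(\Omega;W)$ with $|g|\le1$ and $|\nabla g|\le1$. It metrizes weak* convergence on bounded sets of measures.

\step{1}{Reduction to Lipschitz integrands} Let $\tilde f_\e(x,\xi)=\inf_z\{f_\e(x,\xi+z)+L|z|\}$, with $L=cC$ as before. This integrand is $L$-Lipschitz in $\xi$, satisfies \eqref{e:growth}, and lies below $f_\e$. Fix $\e$, an open set $A\subset\Omega$, $w\in L^1(A;W)$ and $\eta>0$. We claim that there are $\psi_j\in C^\infty_c(A;V)$ with $\B\psi_j\wt0$ and
\begin{equation}\label{e:yos}
\limsup_{j\to\infty}\int_Af_\e(x,w+\B\psi_j)\dd x\le\int_A\tilde f_\e(x,w)\dd x+\eta.
\end{equation}
By measurable selection and density, there is $e=\sum e_iP_i\in C^\infty_c(A;W)$ with
\[
\int_A\big(f_\e(x,w+e)+L|e|\big)\dd x<\int_A\tilde f_\e(x,w)\dd x+\frac\eta2.
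\]
Let $h\ge0$ be smooth and $1$-periodic, with mean one and support in $[0,\kappa]+\Z$. Let $H$ be periodic with $H^{(\ell)}=1-h$. For $\psi_j=j^{-\ell}\sum_ie_i(x)H(jx\cdot\zeta_i)v_i$ we have
\[
\B\psi_j=e-\sum_ie_i\,h(jx\cdot\zeta_i)P_i+O(1/j)\wt0.
\]
Where all $h(jx\cdot\zeta_i)$ vanish we use the continuity of $f_\e(x,\cdot)$, and elsewhere we use \eqref{e:growth}. The left hand side of \eqref{e:yos} is then at most
\[
\int_Af_\e(x,w+e)\dd x+C\sum_i\int_A|e_i|\dd x+Cm\kappa\int_A(1+|w|+|e|)\dd x.
\]
For $\kappa$ small this proves the claim.

By the claim, $f_\e$ and $\tilde f_\e$ define the same $\mm_\e$. Statement (i) for $\tilde f_\e$ implies (i) for $f_\e$. By \eqref{e:yos} and coercivity, the same is then true of (ii). From now on we assume that $f_\e$ is $L$-Lipschitz in $\xi$. Then $f_{\hom}$ is $L$-Lipschitz too. By mollification, every element of $\T(Q)\cap L^1$ is admissible in the definition of $\mm_\e(\xi,Q)$.

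\step{2}{Lower bound, bulk part} Write $f_j=f_{\e_j}$. Passing to a subsequence that realizes the lower limit, we assume $f_j(x,w_j)\Ln\wt\lambda$ and $|w_j|\Ln\wt\Lambda$ in $\Omega$. It suffices to prove $\lambda(\Omega)\ge\F_{\hom}(\mu)$.

Let $Q\Subset\Omega$ be a cube with $(\lambda+\Lambda)(\partial Q)=0$. Let $\chi\in C^\infty_c(Q;[0,1])$, $\sigma<\sigma_\chi$ and $\xi\in W$, and set $b=\xi-\chi\,(\mu*\rho_\sigma)$. On $\spt\chi$ we have $w_j*\rho_\sigma\to\mu*\rho_\sigma$ uniformly. Hence Lemma~\ref{l:cut} gives $\beta_j\in\T(Q)\cap L^1$ with
\begin{equation}\label{e:comp}
\xi+\beta_j=b+\chi w_j+R_j,\qquad\limsup_j\|R_j\|_{L^1}\le C_\chi\sqrt\sigma\,\Lambda(Q).
\end{equation}
The quantity
\[
\mathcal E:=L\int_Q(1-\chi)\dd\Lambda+LC_\chi\sqrt\sigma\,\Lambda(Q)
\]
does not depend on $\xi$, and it vanishes as $\sigma\to0$ and then $\chi\uparrow1$. Testing $\mm_{\e_j}(\xi,Q)$ with $\beta_j$ gives
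\[
f_{\hom}(\xi)|Q|\le\lambda(Q)+L\int_Q|b|\dd x+\mathcal E.
\]
Since $\int_Q|b|\dd x\le|\mu-\xi|(Q)+|\xi|\int_Q(1-\chi)\dd x$, we obtain $f_{\hom}(\xi)|Q|\le\lambda(Q)+L|\mu-\xi|(Q)$. Differentiating at $x$ with $\xi=\mu^a(x)$ yields $\lambda^a\ge f_{\hom}(\mu^a)$ a.e.

\step{3}{Lower bound, singular part} We keep the notation of Step~2. Given $\eta>0$, choose a compact Lebesgue null set $K\subset Q$ with $\Lambda^s(Q\setminus K)<\eta$. Choose finitely many disjoint cubes $Q_i\Subset Q\setminus K$, with centers $y_i$, such that $|b-b(y_i)|<\eta$ on $Q_i$ and $|Q\setminus\bigcup Q_i|<\eta$. Then
\[
\limsup_j\int_{\bigcup Q_i}|w_j|\dd x\le\int_Q\Lambda^a\dd x+\eta.
\]
Let $\psi_{ij}\in C^\infty_c(Q_i;V)$ be asymptotically optimal for $\mm_{\e_j}(b(y_i),Q_i)$. We test $\mm_{\e_j}(\xi,Q)$ with $\beta_j+\sum_i\B\psi_{ij}$. By \eqref{e:comp}, the integrand is at most
\begin{align*}
&f_j(x,b(y_i)+\B\psi_{ij})+L(\eta+|w_j|+|R_j|)&&\text{on }Q_i,\\
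&f_j(x,w_j)+L\big(|b|+(1-\chi)|w_j|+|R_j|\big)&&\text{on }Q\setminus\textstyle\bigcup Q_i.
\end{align*}
We let $j\to\infty$ and then $\eta\to0$. Since $b$ is bounded, we obtain, for every $\xi\in W$,
\begin{equation}\label{e:exch}
\int_Q\big(f_{\hom}(\xi)-f_{\hom}(\xi-\chi\,(\mu*\rho_\sigma))\big)\dd x\le\lambda(Q)+L\int_Q\Lambda^a\dd x+\mathcal E .
\end{equation}
Fix a unit vector $P$, and set $\phi(t)=f_{\hom}(tP)$ and $s=\chi\,(|\mu|*\rho_\sigma)$. Taking $\xi=tP$ in \eqref{e:exch} gives
\[
\int_Q\big(\phi(t)-\phi(t-s(x))\big)\dd x\le\lambda(Q)+L\int_Q\Lambda^a\dd x+L\big|\mu-P|\mu|\big|(Q)+\mathcal E .
\]
We average over $t\in(0,T)$. Since $\phi$ is Lipschitz and $s$ is bounded, we have uniformly in $x$
\[
\frac1T\int_0^T\big(\phi(t)-\phi(t-s)\big)\dd t=\frac1T\Big(\int_{T-s}^T\phi\dd t-\int_{-s}^0\phi\dd t\Big)=s\,\frac{\phi(T)}T+O(1/T).
\]
We take the upper limit as $T\to+\infty$, then let $\sigma\to0$ and $\chi\uparrow1$. The result is
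\[
f^\infty_{\hom}(P)|\mu|(Q)\le\lambda(Q)+L\int_Q\Lambda^a\dd x+L\big|\mu-P|\mu|\big|(Q).
\]
Differentiating at $x$ with $P=P_\mu(x)$ and using \eqref{e:bes}, we get $\mathrm d\lambda/\mathrm d|\mu^s|\ge f^\infty_{\hom}(P_\mu)$ at $|\mu^s|$-a.e.\ point. Together with Step~2, this proves (i).

\step{4}{Upper bound for integrable fields} Let $\mu=w\in L^1$ and $\eta\in(0,1)$. Choose finitely many disjoint cubes $Q_i\Subset\Omega$ of diameter less than $\eta$, and $\xi_i\in W$, such that
\[
\Big\|w-\sum\xi_i1_{Q_i}\Big\|_{L^1(\Omega)}<\eta,\qquad\Big|\Omega\setminus\bigcup Q_i\Big|<\eta.
\]
Let $\psi_{i\e}$ be asymptotically optimal for $\mm_\e(\xi_i,Q_i)$. The fields $w_\e=w+\sum_i\B\psi_{i\e}$ are $\A$-free, and
\[
\limsup_{\e\to0}\int_\Omega f_\e(x,w_\e)\dd x\le\int_\Omega f_{\hom}(w)\dd x+O(\eta).
\]
By coercivity, $\limsup_\e\sum_i\|\B\psi_{i\e}\|_{L^1}$ is bounded independently of $\eta$. Each $\B\psi_{i\e}$ has zero integral, so $\limsup_\e\mathsf d(w_\e,w)=O(\eta)$. A diagonal argument and (i) give (ii) for $w$.

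\step{5}{Upper bound for measures} By Step~4 and another diagonal argument, it suffices to find $\A$-free fields $w^h\in L^1$ with $w^h\wt\mu$ and $\limsup_h\int_\Omega f_{\hom}(w^h)\dd x\le\F_{\hom}(\mu)$.

Let $\chi_i\in C^\infty_c(\Omega;[0,1])$, $i\ge1$, be a locally finite partition of unity. Apply Lemma~\ref{l:cut} to $\mu$ with $\chi_i$ and $\sigma_i<1/h$, obtaining $\psi_i$ and $R_i$. We take $\sigma_i$ so small that the three functions
\[
R_i,\qquad\chi_i(\mu*\rho_{\sigma_i})-(\chi_i\mu)*\rho_{\sigma_i},\qquad(\chi_i\mu^a)*\rho_{\sigma_i}-\chi_i\mu^a
\]
have $L^1$ norm less than $2^{-i}/h$. Then $w^h=\mu-\sum_i\B\psi_i$ is $\A$-free and integrable, and
\[
\|w^h-\mu^a-v^h\|_{L^1}\le\frac3h,\qquad\text{where }v^h:=\sum_i(\chi_i\mu^s)*\rho_{\sigma_i}.
\]
We have $v^h\wt\mu^s$ and $\|v^h\|_{L^1}\le|\mu^s|(\Omega)$, so the convergence is strict. The function $f^\infty_{\hom}$ is Lipschitz and positively one-homogeneous. By Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP},
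\[
\int_\Omega f^\infty_{\hom}(v^h)\dd x\to\int_\Omega f^\infty_{\hom}(P_\mu)\dd|\mu^s|.
\]
Let $O\subset\Omega$ be an open set on which $\mu^s$ is concentrated. Strict convergence gives $\int_{\Omega\setminus O}|v^h|\dd x\to0$. By Lipschitz continuity and compactness of the unit sphere, for every $\kappa>0$ there is $C_\kappa$ with $f_{\hom}(v)\le f^\infty_{\hom}(v)+\kappa|v|+C_\kappa$ for all $v$. Using this on $O$, we find
\[
\limsup_h\int_\Omega f_{\hom}(w^h)\dd x\le\F_{\hom}(\mu)+\kappa|\mu^s|(\Omega)+\int_O(C_\kappa+L|\mu^a|)\dd x.
\]
We conclude by letting $|O|\to0$ and then $\kappa\to0$.
\end{proof}

Let $(\tau_z)_{z\in\Z^n}$ be a measure preserving action on a probability space. We call $f(\omega,x,\xi)$ a \emph{stationary integrand} if it is jointly measurable, continuous in $\xi$, satisfies \eqref{e:growth}, and $f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi)$ for all $z\in\Z^n$. Periodic integrands are a special case.

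\begin{corollary}\label{c:stoch}
Let $f$ be a stationary integrand. Almost surely, the conclusions of Theorem~\ref{t:hom} hold for $f_\e(x,\xi)=f(\omega,x/\e,\xi)$ and all $\Omega$, with
\[
f_{\hom}(\omega,\xi)=\lim_{T\to+\infty}\frac1{T^n}\inf\Big\{\int_{(0,T)^n}f(\omega,y,\xi+\B\psi)\dd y:\ \psi\in C^\infty_c((0,T)^n;V)\Big\}.
\]
If the action is ergodic, $f_{\hom}$ is deterministic.
\end{corollary}

\begin{proof}
For fixed $\xi$, let $\mathcal S(\omega,A)$ be the infimum above, with a bounded open set $A$ in place of $(0,T)^n$. It can be computed over a countable family, so it is measurable. It is subadditive, stationary, and bounded by $C(1+|\xi|)|A|$. We apply the subadditive ergodic theorem of \cite{AK} in the form of \cite[Proposition~1]{DM}. Almost surely, $\mathcal S(\omega,tQ)/|tQ|$ converges as $t\to+\infty$ for every cube $Q$, to a limit that is independent of $Q$ and is constant in the ergodic case. Since $\mm_\e(\xi,Q)=\e^n\mathcal S(\omega,Q/\e)$, this gives (Hom) for a countable dense set of $\xi$. By Step~1 above, $\mm_\e(\cdot,Q)/|Q|$ is $L$-Lipschitz, so (Hom) holds for all $\xi$.
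\end{proof}

\subsection{Operators of non-constant rank}\label{ss:norank}
We now drop assumption (A). We say that $w_\e\in L^1(\Omega;W)$ is \emph{asymptotically $\A$-free} if $\A w_\e=\sum_{|\alpha|=k}\partial^\alpha v_{\e,\alpha}$ with $v_{\e,\alpha}\to0$ in $L^1(\Omega;Y)$.

\begin{corollary}\label{c:norank}
Let $\A$ be any homogeneous operator of order $k\ge1$ with constant coefficients, and let $f$ be a stationary integrand. Almost surely there is a Borel function $f_{\hom}$ for which Theorem~\ref{t:hom} holds with $f_\e=f(\omega,\cdot/\e,\cdot)$, provided the approximating fields in (i) and (ii) are required to be asymptotically $\A$-free. If the action is ergodic, $f_{\hom}$ is deterministic.
\end{corollary}

\begin{proof}
Consider $\A'(w,v)=\A w-\sum_{|\alpha|=k}\partial^\alpha v_\alpha$. Its symbol is onto $Y$ for $\zeta\ne0$, so it has constant rank. Its wave cone contains pairs $(w,v)$ with arbitrary $w$. It also contains every pair $(0,v)$ in which $v$ has a single nonzero component $v_\alpha$, because $n\ge2$ allows us to choose $\zeta\ne0$ with $\zeta^\alpha=0$. Thus $\A'$ and one of its potentials satisfy (A).

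We apply Corollary~\ref{c:stoch} to the integrands $f(\omega,x,\xi)+N|v|$, for all integers $N\ge1$. Let $g_N(\xi)$ be the homogenized density at $(\xi,0)$, and let $\F_N(\mu)$ be the homogenized functional at $(\mu,0)$. The sequence $g_N$ is nondecreasing and bounded by $C(1+|\xi|)$. We set $f_{\hom}=\sup_Ng_N$.

Being a $\Gamma$-limit, $\F_N$ is weakly* lower semicontinuous. Testing it on laminates shows that $t\mapsto g_N(tP)$ is convex for $P$ in the wave cone of $\A$. Hence $g_N(tP)\le C+t\,g_N^\infty(P)$ for $t\ge0$, and therefore $f^\infty_{\hom}(P)=\sup_Ng_N^\infty(P)$ for such $P$. By Theorem~\ref{t:adhr} with $d=n$ and monotone convergence, $\F_{\hom}(\mu)=\sup_N\F_N(\mu)$ for every finite $\A$-free $\mu$.

If $w_j\wt\mu$ is asymptotically $\A$-free, then $N\|v_j\|_{L^1}\to0$. So the lower limit of the energies is at least $\F_N(\mu)$ for every $N$, which is (i). For (ii), a recovery sequence for $\F_N(\mu)$ satisfies
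\[
\limsup_{\e\to0}\Big(\int_\Omega f_\e(x,w_\e)\dd x+N\|v_\e\|_{L^1}\Big)\le\F_{\hom}(\mu).
\]
A diagonal argument as $N\to\infty$ concludes the proof.
\end{proof}

\section{Comments on the assumptions}\label{s:comments}

Condition (R) enters only through Proposition~\ref{p:rect}. It can fail: for the operator $\A'$ above, the set $Z_{(P,0)}$ coincides with the set $Z_P$ of $\A$, and can thus be any real algebraic cone. In that case Theorem~\ref{t:rep}(i) still determines $\F(\mu,\cdot)$ outside $J_\mu$, but we do not obtain an explicit formula on $J_\mu$. Theorem~\ref{t:hom} is unaffected, since it treats all singular points alike.

The density condition in Proposition~\ref{p:lower} cannot be removed. It is what makes the spacing $p_j$ of the tubes infinitesimal. When it fails, $D$ may be strictly smaller than $\gamma$, as happens for atoms in \cite{BB} and for cohesive cracks in \cite{BBB}.

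Finally, our functionals depend only on the measure $\mu=\B u$. On $BV$ and $BD$, the theorems of \cite{BFM,CFVG} also allow a continuous dependence on the potential $u$, which we have not considered here.

\end{document}
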